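\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\codim}{codim}

\title{Stabilization and doubly slice genus of Bing doubles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jung, Kang and Kim found 2-component boundary links which are weakly doubly slice, have unknotted components and stabilization genus one, and yet have arbitrarily large doubly slice genus. We give a short proof of their theorem. The upper bounds hold because a single tube makes the axis of the Bing pattern null-homotopic. The lower bound is read off from the homology sequence of a handlebody and its cross-section. The proof uses no twisted homology, no 4-dimensional signature formula and no surface diagrams.
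\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper concerns two ways of measuring how far a link in $S^3$ is from being a slice of a trivial link of spheres in $S^4$.

A \emph{surface-link} is a closed oriented surface in $S^4$, and its genus is the sum of the genera of its components. It is \emph{trivial}, or \emph{unknotted} in the connected case, if its components bound disjoint 3-dimensional handlebodies. Its \emph{cross-section} is its intersection with the equator $S^3$, which is required to be transverse. A knot is \emph{doubly slice}, and an oriented link is \emph{weakly doubly slice}, if it is the cross-section of one unknotted sphere.

For a 2-component link $L$ one can instead ask for a surface-link with one component through each component of $L$. The least genus of a trivial surface-link of this kind is the \emph{doubly slice genus} $g_{ds}(L)$ of Conway--Orson \cite{CO}. It can be finite only if $L$ is a \emph{boundary link}, meaning that its components have disjoint Seifert surfaces. Jung--Kang--Kim \cite{JKK} introduced a smaller quantity, the \emph{stabilization genus} $g_{st}(L)$, for which the surface-link need only become trivial after adding and removing tubes; see Section \ref{secgenus}. Their main theorem separates the two.

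\begin{thm}[{\cite[Theorem 1.1]{JKK}}]\label{main}
Let $n\ge 1$. There is a 2-component boundary link $L_n$, weakly doubly slice for every orientation and with unknotted (hence doubly slice) components, which satisfies $g_{st}(L_n)=1$ and $g_{ds}(L_n)\ge 2n$.
\end{thm}

The examples in \cite{JKK} are Bing doubles of connected sums of the knot $8_{20}$. There, $g_{st}$ is bounded by a sequence of moves on banded unlink diagrams. To bound $g_{ds}$, the authors pass to a double branched cover, apply the twisted signature formula of Conway--Nagel \cite{CN}, and adapt an estimate of twisted Betti numbers from \cite{CO}.

We keep their examples, their 4-dimensional satellite construction and their branched cover, and we replace both of these arguments. For $g_{st}$, we observe that the axis of the Bing pattern is a commutator of two meridians, and that one tube makes these meridians commute. For $g_{ds}$, we use the following inequality for the Levine--Tristram signature $\sigma_T$. Its proof needs only the exact sequence of a pair and the definition of linking number.

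\begin{thm}\label{bound}
Let $X$ be a closed oriented 4-manifold, divided into two pieces by a 3-sphere $S$. Let $M\subset X$ be a 3-dimensional handlebody of genus $g$ such that $\partial M$ meets $S$ transversely in a knot $T$. Then $|\sigma_T(\omega)|\le g+b_2(X)$ for all $\omega\in S^1$.
\end{thm}

For $X=S^4$ this is the theorem of Orson--Powell \cite{OP}, who proved it with twisted signature defects. Our proof is a quantitative version of Sumners' argument that a doubly slice knot has a hyperbolic Seifert matrix \cite{Sum}, which was extended to links in \cite{CO}. Other bounds for doubly slice genera in 4-manifolds, coming from $L^2$-signatures, are due to Kim--Kim \cite{KK}. The use of branched covers to pass from the Bing double of $K$ to $K\sharp K^r$ already appears in Cha--Livingston--Ruberman \cite{CLR}. The idea of moving the axis of a satellite away from the pattern is used in \cite{JKK} for weak double sliceness; here it also yields the bound on $g_{st}$.

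We work in the smooth category and treat the locally flat one in Remark \ref{top}. Homology has real coefficients. No result of \cite{JKK}, \cite{CO} or \cite{OP} is assumed.

\section{Motivating example}

In this section, we recall the signature, explain how it obstructs double sliceness, and compute it for one slice knot.

Let $V\subset S^3$ be a Seifert surface of a knot $T$, and let $\theta(u,v)=\lk(u,v^+)$ be its Seifert form on $H_1(V)$, where $v^+$ is the positive push-off of $v$. For $\omega\in S^1$, the integer $\sigma_T(\omega)$ is the signature of the Hermitian form
\[
\theta_\omega=(1-\omega)\theta+(1-\overline\omega)\theta^{\top}
\]
on $H_1(V)\otimes\mathbb C$. It does not depend on $V$ \cite[Chapter 8]{Lic}. It is additive under connected sum, and it is unchanged when $\theta$ is transposed.

\begin{lem}\label{linear}
Let $V\subset S^3$ be a compact oriented surface, possibly with closed components, whose boundary is a knot $T$. Suppose that $\theta$ vanishes on each of two subspaces $P_+,P_-\subset H_1(V)$ with $P_+\cap P_-=0$. Then $|\sigma_T(\omega)|\le\codim(P_+\oplus P_-)$.
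\end{lem}

\begin{proof}
The two sides of the component $V_0$ bounded by $T$ face the same region of $S^3-V$, since one can walk around $T$. If $V$ has closed components, one of them borders this region, and we tube it to whichever side of $V_0$ makes the orientations agree. This changes neither $H_1(V)$ nor $\theta$. So we may assume that $V$ is connected.

On $(P_+\oplus P_-)\otimes\mathbb C$, the map $(u,v)\mapsto(u,-v)$ carries $\theta_\omega$ to $-\theta_\omega$. Hence $\theta_\omega$ has signature zero there. Restricting a Hermitian form to a subspace of codimension $c$ changes its signature by at most $c$.
\end{proof}

Sumners found such subspaces, with codimension zero, for every doubly slice knot. The next example shows that they need not exist for a slice knot.

\begin{exmp}\label{example}
The knot $8_{20}$ is smoothly slice and has the Seifert matrix $A$ below \cite{KI}. Take $\omega=e^{\pi i/3}$, so that $1-\omega=\overline\omega$ and $\omega+\overline\omega=1$. Clearing the first row and column of $\overline\omega A+\omega A^{\top}$ gives a congruent matrix $A'$:
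\[
A=\begin{pmatrix}-1&-1&-1&-1\\0&0&-1&-1\\0&-1&0&-1\\0&0&-1&0\end{pmatrix},
\qquad
A'=\begin{pmatrix}-1&0&0&0\\0&1&0&\omega\\0&0&1&0\\0&\overline\omega&0&1\end{pmatrix}.
\]
The eigenvalues of $A'$ are $-1,0,1,2$. Thus $\sigma_{8_{20}}(e^{\pi i/3})=1$, as is also noted in \cite{OP,JKK}.
\end{exmp}

\section{Satellites along the Borromean rings}\label{secsat}

In this section, we construct the Bing double of a slice knot $K$ and show that a satellite surface forgets its companion once the axis is null-homotopic.

Write the Borromean rings as $U_1\cup U_2\cup\gamma$, and put $U=U_1\cup U_2$. Any two of the three components form an unlink. The circles $U_1,U_2$ bound disjoint disks $D_1,D_2$, which the \emph{axis} $\gamma$ crosses four times, in the order $D_1,D_2,D_1,D_2$. It represents $xyx^{-1}y^{-1}\in\pi_1(S^3-U)$, where $x,y$ are the meridians dual to $D_1,D_2$.

Identify a neighborhood of the equator with $S^3\times[-2,2]$. Then
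\[
O=\partial\big((D_1\cup D_2)\times[-1,1]\big)
\]
is a trivial link of two spheres with cross-section $U$. Given a band $b\subset S^3$ attached to $U$ compatibly with orientations, let $O_b$ be obtained from $O$ by surgery along the 3-dimensional 1-handle $b\times[\frac13,\frac23]$. The cross-section of $O_b$ is still $U$. Fix a thin open tubular neighborhood $N$ of $\gamma$ in $S^4$, with closure in $(S^3-U)\times(-\frac13,\frac13)$. It misses $O$ and all of these 1-handles.

Since $\gamma$ is unknotted, the pair $(S^4-N,S^3-N)$ is diffeomorphic to $(S^2\times D^2,S^1\times D^2)$. Doubling a slice disk of $K$ gives a sphere with cross-section $K$, whose tubular neighborhood is another copy of this pair. We obtain an orientation-preserving embedding
\[
e\colon S^4-N\longrightarrow S^4,\qquad e^{-1}(S^3)=S^3-N,
\]
which maps $S^3-N$ onto a tubular neighborhood of $K$. It takes longitudes of $\gamma$ to meridians of $K$. It takes meridians of $\gamma$ to $0$-framed longitudes of $K$, because the framing extends over the slice disk.

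\begin{defn}
The \emph{Bing double} of $K$ is $B(K)=J_1\cup J_2$, where $J_i=e(U_i)$.
\end{defn}

The next lemma uses two standard facts. Homotopic embedded circles in a 4-manifold are ambient isotopic, by general position. Any two orientation-preserving embeddings of the 4-ball in $S^4$ are ambient isotopic, by the disk theorem \cite[Chapter 8, Theorem 3.1]{Hir}; in particular, the closed complement of a smooth ball is a ball.

\begin{lem}\label{forget}
Let $G\subset S^4-\overline N$ be a surface-link. If $\gamma$ is null-homotopic in $S^4-G$, then an ambient isotopy of $S^4$ carries $G$ to $e(G)$.
\end{lem}

\begin{proof}
By the first fact, $\gamma$ lies in the interior of a 4-ball $W\subset S^4-G$. An isotopy of $S^4-G$ shrinks $\overline N$ into $W$, so we may assume that $N\subset W$. The complementary ball $W'$ contains $G$ and lies in the domain of $e$. By the second fact, the inclusion of $W'$ is ambient isotopic to $e|_{W'}$.
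\end{proof}

\begin{lem}\label{basic}
If $K$ is slice, then $B(K)$ is a boundary link with unknotted components, and it is weakly doubly slice for every orientation.
\end{lem}

\begin{proof}
As $U_i\cup\gamma$ is an unlink, $U_i$ bounds a disk in $S^3-N$. Hence $J_i$ is unknotted.

Let $E$ be the exterior of $K$, and let $\Sigma\subset E$ be a Seifert surface. The twice-punctured disks $e(D_1-N)$ and $e(D_2-N)$ meet $\partial E$ in four longitudes. Capping these with four parallel copies of $\Sigma$ gives disjoint Seifert surfaces $V_1,V_2$ for $J_1,J_2$.

Now orient $U$ arbitrarily, and orient $O$ to match. Let $b$ be a band from $U_1$ to $U_2$ which meets $D_1\cup D_2$ only at its ends. Then $O_b$ bounds two 3-balls joined by a 1-handle, so it is an unknotted sphere and $\pi_1(S^4-O_b)\cong\mathbb Z$. The commutator $\gamma$ is trivial in this group. By Lemma \ref{forget}, the sphere $e(O_b)$ is unknotted, and its cross-section is $B(K)$ with the chosen orientation.
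\end{proof}

\section{Stabilization genus and doubly slice genus}\label{secgenus}

In this section, we bound the stabilization genus of $B(K)$ from above. We then prove Theorem \ref{bound}, which will bound its doubly slice genus from below.

\begin{defn}[\cite{JKK}]
A \emph{stabilization} of a surface-link is an oriented surgery along an embedded 3-dimensional 1-handle with both feet on one component. A \emph{destabilization} is the inverse operation. An \emph{unlinking sequence} is a finite sequence of surface-links, related first by stabilizations and then by destabilizations, which ends at a trivial one. For a 2-component link $L$, the number $g_{st}(L)$ is the least $g$ for which some 2-component surface-link with cross-section $L$ begins an unlinking sequence whose terms all have genus at most $g$.
\end{defn}

The effect of a 1-handle on the fundamental group is well known; see Boyle \cite{Boy}. We need only one instance of it.

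\begin{lem}\label{stab}
If $K$ is slice, then $g_{st}(B(K))\le 1$.
\end{lem}

\begin{proof}
Let $b$ be a band with both ends on $U_1$, whose core crosses $D_2$ once and otherwise meets $D_1\cup D_2$ only at its endpoints. Then $O_b$ is a stabilization of $O$, of genus one. In $S^4-O_b$ we can slide the meridian $x$ along the new tube, from one foot to the other. Its basing path then follows $b$ once through $D_2$, so the loop becomes $y^{\pm1}xy^{\mp1}$. Thus $x$ and $y$ commute in $\pi_1(S^4-O_b)$, and $\gamma$ is null-homotopic there.

By Lemma \ref{forget}, we have $e(O_b)=\phi(O_b)$ for some diffeomorphism $\phi$ of $S^4$. This surface is a stabilization both of $e(O)$, whose cross-section is $B(K)$, and of the trivial link $\phi(O)$. So $e(O),\ e(O_b),\ \phi(O)$ is an unlinking sequence with genera $0,1,0$.
\end{proof}

We turn to the signature bound. The subspaces required by Lemma \ref{linear} will consist of cycles that bound in the two halves of the handlebody.

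\begin{proof}[Proof of Theorem \ref{bound}]
Let $X_\pm$ be the two pieces of $X$. Perturb $M$, fixing its boundary, so that it is transverse to $S$. Put $V=M\cap S$ and $M_\pm=M\cap X_\pm$. Then $V$ is a compact oriented surface with boundary $T$. By excision, the exact sequence of the pair $(M,V)$ reads
\begin{equation}\label{sequence}
0=H_2(M)\longrightarrow H_2(M_+,V)\oplus H_2(M_-,V)\overset{\partial}{\longrightarrow}H_1(V)\longrightarrow H_1(M)\cong\mathbb R^g.
\end{equation}
So $\partial$ is injective, and its image has codimension at most $g$. Since $S$ is a 3-sphere, inclusion induces maps
\[
j_\pm\colon H_2(M_\pm,V)\longrightarrow H_2(X_\pm,S)\cong H_2(X_\pm),
\]
and $b_2(X_+)+b_2(X_-)=b_2(X)$. Hence the subspaces $P_\pm=\partial(\ker j_\pm)$ satisfy
\[
P_+\cap P_-=0,\qquad \codim(P_+\oplus P_-)\le g+b_2(X).
\]

It remains to see that $\theta$ vanishes on $P_\pm$. Let $\alpha,\beta$ be relative 2-cycles in $(M_+,V)$. Push $\beta$ off $M$ along a positive normal vector field that is tangent to $S$ along $V$. The result $\beta^+$ is disjoint from $\alpha$ and has boundary $(\partial\beta)^+$. Choose a 2-chain $c$ in $S$ with $\partial c=\partial\alpha$. The cycle $\alpha-c$ represents $j_+(\alpha)$, and it meets $\beta^+$ only where $c$ meets $(\partial\beta)^+$. These points count $\lk(\partial\alpha,(\partial\beta)^+)$. Therefore, up to an overall sign,
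\begin{equation}\label{linking}
\theta(\partial\alpha,\partial\beta)=j_+(\alpha)\cdot j_+(\beta).
\end{equation}
Thus $\theta$ vanishes on $P_+$, and in the same way on $P_-$. Lemma \ref{linear} completes the proof.
\end{proof}

\section{Proof of the main theorem}

This section combines the preceding results. Following \cite{JKK}, we take the double cover branched along one component of a trivial surface-link. We apply Theorem \ref{bound} to a lift of the handlebody bounded by the other component, so we first need the signature of the lifted knot.

The double cover of $S^3$ branched along the unknot $J_1$ is a 3-sphere $S$. It consists of two sheets, each a copy of $S^3-V_1$, and a lifted path changes sheets whenever its image crosses $V_1$. Here $V_1,V_2,E,\Sigma$ are as in the proof of Lemma \ref{basic}.

\begin{lem}\label{lift}
If $T\subset S$ is either lift of $J_2$, then $\sigma_T(\omega)=2\sigma_K(\omega)$.
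\end{lem}

\begin{proof}
As $V_2$ misses $V_1$, it lifts to a Seifert surface $\widetilde V$ of $T$ lying in one sheet. The homology $H_1(\widetilde V)$ is the direct sum of the homologies of the two copies of $\Sigma$ in $\widetilde V$.

A meridian $\mu\subset\partial E$ of $K$ is the image of a parallel copy of $\gamma$, so it crosses $V_1,V_2,V_1,V_2$ in this order. In particular $\mu$ lifts to a loop. Since $\mu$ generates $H_1(E;\mathbb Z)$, the preimage of $E$ consists of two disjoint copies of $E$. An arc of $\mu$ joins the two copies of $\Sigma$ in $V_2$ and crosses $V_1$ once, so its lifts change sheets. Hence the two copies of $\Sigma$ in $\widetilde V$ lie in different lifts of $E$.

Every cycle on $\Sigma$ bounds in $E$. Therefore cycles in different lifts of $E$ have linking number zero, and linking numbers within one lift can be computed in $E$. So the Seifert form of $\widetilde V$ is a direct sum of two forms, each of which is the Seifert form of $\Sigma$ or its transpose.
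\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be the connected sum of $2n$ copies of $8_{20}$, and put $L_n=B(K)$ and $\omega=e^{\pi i/3}$. By Example \ref{example}, the knot $K$ is slice and $\sigma_K(\omega)=2n$. By Lemmas \ref{basic} and \ref{stab}, the link $L_n$ is a boundary link with unknotted components, it is weakly doubly slice for every orientation, and $g_{st}(L_n)\le1$.

Suppose that $J_i=F_i\cap S^3$ for $i=1,2$, where $F_1,F_2$ bound disjoint handlebodies $M_1,M_2$ of genera $g_1,g_2$. Let $X$ be the double cover of $S^4$ branched along $F_1$. As $F_1$ is unknotted, $\pi_1(S^4-F_1)$ is generated by a meridian, so $X$ is simply connected. Its Euler characteristic is $2\cdot2-(2-2g_1)$, and thus $b_2(X)=2g_1$.

The preimage of the equator is the 3-sphere $S$, which divides $X$ into the preimages of the two hemispheres. Since $M_2$ misses $M_1$, every loop in $M_2$ has linking number zero with $F_1$. So $M_2$ lifts to a handlebody in $X$, whose boundary meets $S$ in a lift $T$ of $J_2$. Lemma \ref{lift} and Theorem \ref{bound} give
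\[
4n=\sigma_T(\omega)\le g_2+2g_1\le 2(g_1+g_2).
\]
Hence $g_{ds}(L_n)\ge2n$.

Finally, stabilizations and destabilizations change the genus. An unlinking sequence made of spheres therefore has a single term, which is trivial. So $g_{st}(L_n)=0$ would force $g_{ds}(L_n)=0$, and we conclude that $g_{st}(L_n)=1$.
\end{proof}

\begin{rem}
With one more classical fact, $n$ copies of $8_{20}$ suffice, as in \cite{JKK}. The double cover of $B^4$ branched along an oriented surface bounded by a knot has the same signature as that knot, up to orientation conventions \cite{KT}. As $J_1$ is unknotted, each piece $X_\pm$ has signature zero, so its intersection form vanishes on a half-dimensional subspace of $H_2(X_\pm)$. By \eqref{linking}, we may replace $\ker j_\pm$ with the preimage of this subspace in the proof of Theorem \ref{bound}. This gives $|\sigma_T(\omega)|\le g_2+\frac12b_2(X)=g_1+g_2$, and recovers the inequality $2|\sigma_K(\omega)|\le g_{ds}(B(K))$ of \cite{JKK} for every slice knot $K$.
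\end{rem}

\begin{rem}\label{top}
All the surfaces constructed above are smooth. The lower bound is homological, apart from forming the branched cover, making $M$ transverse to $S$, and pushing off $M$. These steps remain available for locally flat embeddings, by the normal bundle and transversality theorems in \cite[Sections 9.3 and 9.5]{FQ}. So the same links prove Theorem \ref{main} in both categories.
\end{rem}

\end{document}
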